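\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,float,algorithm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\zo}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hinf}{H_\infty}
\newcommand{\thinf}{\widetilde{H}_\infty}
\newcommand{\Hash}{\mathsf{Hash}}
\newcommand{\CB}{\mathsf{CB}}
\newcommand{\SumExt}{\mathsf{SumExt}}
\newcommand{\nmExt}{\mathsf{nmExt}}
\newcommand{\anm}{\mathsf{anmExt}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title{A Short Proof of Two Source and Sumset Extraction\\ at Logarithmic Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

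\begin{document}
\maketitle

\begin{abstract}
Li (FOCS 2023) constructed explicit extractors with constant error for two independent sources, and for their sum, at min-entropy $O(\log n)$. His proof starts from a ten-source non-malleable extractor and passes through several earlier correlation breakers and reductions.

We give a short, direct proof. Its core is an elementary fact about the six values
\[ u,\quad v,\quad u+v,\quad u+\theta v,\quad u+\alpha v,\quad uv \]
in $\F_{2^m}=\F_2[\theta]$. Let $(u,v)$ have high entropy, and tamper with it arbitrarily while changing $\alpha$. Then, up to exponentially small error, one of the six values has $\Omega(m)$ bits of entropy given its tampered counterpart. From this we obtain:
\begin{itemize}
\item An asymptotically optimal affine correlation breaker for any constant number of tamperings, which is a single loop of hashing.
\item Li's extractors for sumset, independent, interleaved, affine and small space sources, and his Ramsey graphs, with the same asymptotic parameters.
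\item Two source and affine non-malleable extractors for some entropy rate below $1$, with linear output length and exponentially small error.
\end{itemize}
No earlier non-malleable extractor, correlation breaker or seedless extractor is used.
\end{abstract}

\section{Introduction}
We begin with the objects involved and their history.

\paragraph{Randomness extractors.}
An \emph{$(n,k)$ source} is a random variable $X$ on $\zo^n$ whose min-entropy $\hinf(X)=\min_x\log(1/\Pr[X=x])$ is at least $k$. Its \emph{entropy rate} is $\hinf(X)/n$. An \emph{extractor} with error $\eps$ for a class of sources maps each member of the class to a distribution within statistical distance $\eps$ of uniform. It is \emph{explicit} if it runs in polynomial time.

Two independent sources need entropy about $\log n$ each. Chor and Goldreich \cite{CG88} gave an explicit extractor for $k>n/2$. Chattopadhyay and Zuckerman \cite{CZ19} reached polylogarithmic entropy, and further work, including \cite{BDT17,Li17,Li19}, came close to $\log n$. A more general model is the \emph{sumset source} $A+B$, where $A,B$ are independent $(n,k)$ sources and addition is over $\F_2^n$ \cite{CL16a,CL22}. Li \cite{Li23} achieved $k=O(\log n)$ with constant error in both models.

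\paragraph{Correlation breakers and non-malleable extractors.}
A \emph{correlation breaker with advice} \cite{CGL16,Coh16} takes a source, a seed and an advice string. Its output must look uniform even given the outputs on tampered inputs, provided those use different advice. By \cite{BDT17,CL22}, entropy $O(\log n)$ follows once one can handle $a$ bits of advice and error $\eps$ using $O(a+\log(n/\eps))$ bits of entropy. Building such a correlation breaker was the main difficulty overcome in \cite{Li23}.

Li starts from the ten-source non-malleable extractor of \cite{CZ14}, which rests on sum-product and incidence estimates over $\F_p\times\F_p$. By decomposing an arbitrary tampering into pieces that act on ten blocks separately, he turns it into a \emph{non-malleable somewhere condenser}. He then merges the rows of the condenser using sum-product condensers, Raz's extractor \cite{Raz05}, and the correlation breakers of \cite{Li19,CL22}. Two further reductions from \cite{CL22} give the sumset extractor.

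\paragraph{Low error extractors.}
Recent work obtains two source extractors with negligible error for every constant entropy rate \cite{Lew26,Li26} and for entropy $n^{1-\Omega(1)}$ \cite{DG26}. The paper \cite{Li26} also gives non-malleable two source extractors for every constant rate, using rank bounds and approximate duality. Those results concern a different regime, and we need none of them.

\subsection{Our Results}
We give a new proof of the main theorem of \cite{Li23}.

\begin{theorem}\label{thm:main}
For every constant $\eps>0$ there are a constant $c$ and an explicit function $\SumExt:\zo^n\to\zo$ such that $\SumExt(A+B)$ is $\eps$-close to uniform whenever $A,B$ are independent $(n,c\log n)$ sources.
\end{theorem}

\begin{corollary}\label{cor:main}
For every constant $\eps>0$ there is a constant $c$ such that explicit one-bit extractors with error $\eps$ exist for:
\begin{itemize}
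\item two independent $(n,c\log n)$ sources, even if their bits are interleaved in an unknown fixed order;
\item affine sources of dimension $c\log n$ in $\F_2^n$;
\item space-$s$ sources on $n$ bits with min-entropy $2s+c\log n$.
\end{itemize}
There are also strongly explicit $N$-vertex graphs with no clique or independent set of size $\log^{O(1)}N$.
\end{corollary}

The same correlation breaker gives the two non-malleable extractors at the center of \cite{Li23}.

\begin{theorem}\label{thm:nm}
There are a constant $\gamma>0$ and explicit functions $\nmExt,\anm$ with $\Omega(n)$ output bits such that the following hold.
\begin{enumerate}
\item Let $X,Y$ be independent $(n,(1-\gamma)n)$ sources, and let $f,g:\zo^n\to\zo^n$ be functions, at least one without fixed points. Then $\nmExt(X,Y)$ is $2^{-\Omega(n)}$-close to uniform given $\nmExt(f(X),g(Y))$.
\item Let $X$ be an affine source of dimension at least $(1-\gamma)n$ in $\F_2^n$, and let $f$ be an affine map without fixed points. Then $\anm(X)$ is $2^{-\Omega(n)}$-close to uniform given $\anm(f(X))$.
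\end{enumerate}
\end{theorem}

The statements are Li's, and our contribution is the proof. We do not revisit the further steps by which \cite{Li23} obtains seeded non-malleable extractors, non-malleable codes, and entropy rate $2/3+\gamma$ in the first part of Theorem~\ref{thm:nm}.

\subsection{Overview of the Techniques}
\paragraph{The condenser.}
We keep Li's notion of a non-malleable somewhere condenser, and replace its construction by the six values in the abstract. Suppose each of them can be guessed from its tampered version. As in \cite{CZ14}, view an element and its tampered version as one element of the ring $\F\times\F$. The Balog--Szemer\'edi--Gowers argument then gives a set $B\subseteq\F\times\F$ of size about $|\F|$ that grows little under the operations in our list.

Consider the elements $\xi$ for which $B+\xi B$ is not much larger than $B$. There is a gap: for $\xi=(0,w)$ with $w\ne0$, this sumset fills almost the whole ring. The gap forces these $\xi$ to form an \emph{exact} subring, on which the first coordinate is injective. The subring contains $(\theta,\theta)$, and hence $(\alpha,\alpha)$. It also contains $(\alpha,\alpha')$, so the advice was not changed. The manipulations of dilates used here are familiar from proofs of the sum-product theorem \cite{BKT04}, \cite[Section 2.8]{TV06}. We need only a few of them, because $B$ projects onto a large part of $\F$.

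\paragraph{The correlation breaker.}
All six rows have high entropy on their own. We can therefore merge them by plain alternating extraction \cite{DP07}, as in the independence-preserving mergers of \cite{CS16,CL16b}. One pass through the rows defeats one tampering, and $t$ passes defeat $t$ of them. Our hash function is linear, so the same loop handles affine correlations, as in \cite{Li16,CGL21}.

\paragraph{The extractor.}
The last step follows \cite{CZ19,BDT17,CL22}: we produce polynomially many bits, most of them almost $t$-wise independent, and take their majority \cite{Vio14,CS16}. Our correlation breaker accepts seeds whose entropy rate is an absolute constant below $1$. This makes the reduction short, and we prove it in full. It uses two standard condensers. One of them comes from sum-product estimates and, as in \cite{BDT17}, is applied only to row indices.

\subsection{Organization of the Paper}
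Section~\ref{sec:prelim} collects the tools. Sections~\ref{sec:cond} and~\ref{sec:cb} construct the condenser and the correlation breaker. Section~\ref{sec:sum} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:app} derives Corollary~\ref{cor:main} and Theorem~\ref{thm:nm}, and Section~\ref{sec:conc} concludes.

\section{Preliminaries}\label{sec:prelim}
Logarithms are binary, $n\ge2$, and random variables have finite support. We identify $\F_{2^m}$ with $\zo^m$ using an irreducible polynomial, which can be found deterministically in polynomial time \cite{Sho90}. For a set $J$ of indices, $X^J$ denotes $(X^j)_{j\in J}$.

\subsection{Probability Distributions and Conditional Min-Entropy}
Write $\Delta(Z\mid T)$ for the statistical distance between $(Z,T)$ and $(U,T)$, where $U$ is an independent uniform string of the same length as $Z$. The average conditional min-entropy \cite{DORS08} is
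\[\thinf(X\mid T)=-\log\sum_\tau\max_x\Pr[X=x,\,T=\tau].\]
We use the following standard facts freely.
\begin{itemize}
\item Replacing $T$ by a function of $T$ cannot increase $\Delta(Z\mid T)$.
\item If $L$ is independent of $Z$ given $T$, adding $L$ to the conditioning changes neither $\Delta(Z\mid T)$ nor $\thinf(Z\mid T)$.
\item If $\cP,\cQ$ are independent given $T$, and $L$ is a function of $(\cP,T)$, then $\cP,\cQ$ are independent given $(T,L)$.
\item If $L$ has $e$ bits, then $\thinf(X\mid T,L)\ge\thinf(X\mid T)-e$.
\item Except with probability $2^{-e}$ over $\tau$, we have $\hinf(X\mid T=\tau)\ge\thinf(X\mid T)-e$.
\end{itemize}

\subsection{A Linear Hash Function}
For a bit string $x$, let $P_x(z)=\sum_j x_jz^{j-1}$. For a seed $s=(a,b)\in\F_{2^{2e}}^2$, let $\Hash(x,s)$ be the first $e$ bits of $b\,P_x(a)$. This is $\F_2$-linear in $x$, and its output is a quarter as long as its seed. The next statement is the usual leftover hash lemma for almost universal families; see \cite{SZ99}.

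\begin{lemma}\label{lem:hash}
Let $X$ have at most $n$ bits and let $S$ have $4e$ bits.
\begin{enumerate}
\item If $X,S$ are independent given $T$ and $\thinf(X\mid T)\ge2e$, then
\[\Delta(\Hash(X,S)\mid S,T)\le\Delta(S\mid T)+\sqrt{n2^{-e}}.\]
\item If $X,S$ are independent, $\hinf(X)\ge2e$ and $\hinf(S)\ge4e-g$, then
\[\Delta(\Hash(X,S)\mid S)\le2^g\sqrt{n2^{-e}}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Distinct inputs collide under a uniform seed with probability at most $2^{-e}+(n-1)2^{-2e}$. By Cauchy--Schwarz, if the largest point probability of $X$ is $p$, then the distance of $\Hash(X,s)$ from uniform averages at most $\sqrt{2^ep+(n-1)2^{-e}}$ over uniform $s$. This distance lies in $[0,1]$. Hence changing the distribution of the seed adds at most the statistical distance between the two distributions. Averaging over $T$ by Jensen's inequality gives the first part. In the second part, each seed is at most $2^g$ times as likely as under the uniform distribution.
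\end{proof}

\subsection{Prerequisites from Previous Work}
The condenser needs two basic facts from additive combinatorics. The first is the graph lemma behind the Balog--Szemer\'edi--Gowers theorem, and the second is the Pl\"unnecke--Ruzsa inequality.

\begin{lemma}[{\cite{SSV05}; see \cite[Lemma 5.2]{FS11}}]\label{lem:paths}
Suppose a bipartite graph has $M$ vertices on each side and at least $pM^2$ edges. Then there are sets $A$ and $B$ on the two sides, each of size at least $pM/8$, with the following property. For all $a\in A$ and $b\in B$, at least $2^{-12}p^5M^2$ pairs $(a_1,b_1)$ make $(a,b_1)$, $(a_1,b_1)$ and $(a_1,b)$ edges.
\end{lemma}

\begin{lemma}[\cite{Ruz09}]\label{lem:pr}
For finite nonempty subsets $P,Q_1,\dots,Q_h$ of an abelian group,
\[|P|^{h-1}\,|Q_1+\dots+Q_h|\le|P+Q_1|\cdots|P+Q_h|.\]
\end{lemma}

The remaining three results are used only in Section~\ref{sec:sum}.

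\begin{theorem}[\cite{GUV09}; linear version in \cite{Che10}]\label{thm:guv}
For every $\eta>0$ there is a constant $c$ such that the following holds for all integers $k\le n$ and all $0<\eps\le1/2$. There are explicit $\F_2$-linear maps $L_z$ on $\zo^n$, indexed by seeds $z\in\zo^\sigma$ with $\sigma\le c\log(n/\eps)$, whose output length is at most $(1+\eta)k+c\log(n/\eps)$. For every $(n,k)$ source $X$ and an independent uniform seed $Z$, the pair $(Z,L_Z(X))$ is $\eps$-close to having min-entropy $\sigma+k$.
\end{theorem}

\begin{theorem}[\cite{BKSSW10,Raz05,Zuc07}]\label{thm:sw}
For every $\rho>0$ there are a constant $D$ and explicit functions $z_1,\dots,z_D:\zo^\nu\to\zo^\sigma$, with $\sigma=\Theta(\nu)$, such that the following holds. For every $(\nu,\nu/3)$ source $X$, the tuple $(z_1(X),\dots,z_D(X))$ is $2^{-\Omega(\nu)}$-close to a convex combination of distributions that each have a coordinate of min-entropy at least $(1-\rho)\sigma$.
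\end{theorem}

\begin{lemma}[Method of moments]\label{lem:mom}
For every $\eps>0$ there is an integer $t$ such that the following holds. If the first $t$ moments of a real random variable $M$ are within $1/t$ of those of a standard Gaussian, then $\Pr[M>\eps]$ and $\Pr[M<-\eps]$ are both at least $1/2-\eps$.
\end{lemma}

\begin{proof}
Counterexamples for $t=1,2,\dots$ would converge in distribution to a standard Gaussian \cite[Theorem 30.2]{Bil95}. For the Gaussian, both probabilities are strictly larger than $1/2-\eps$.
\end{proof}

\section{Non-Malleable Somewhere Condenser}\label{sec:cond}
Let $q=2^m$ and $\F=\F_q=\F_2[\theta]$. For $y=(u,v)\in\F^2$ and advice $\alpha\in\F\setminus\{0\}$, define the six rows
\[\big(h_1(y,\alpha),\dots,h_6(y,\alpha)\big)=(u,\ v,\ u+v,\ u+\theta v,\ u+\alpha v,\ uv).\]
The following lemma says that the rows cannot all be list-decoded from their tampered versions.

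\begin{lemma}\label{lem:rigid}
There is a constant $0<\delta\le1/4$ such that the following holds for all large $m$, with $K=q^\delta$. Let $\alpha\ne\alpha'$ be nonzero. Let $C_1,\dots,C_6\subseteq\F\times\F$ each have at most $K$ elements with any given second coordinate. Then at most $q^2/K$ strings $y\in\F^2$ admit a $y'\in\F^2$ with
\[\big(h_i(y,\alpha),h_i(y',\alpha')\big)\in C_i\qquad\text{for all }i\in[6].\]
\end{lemma}

\begin{proof}
Suppose there are more such strings. Write $f\lesssim g$, or $g\gtrsim f$, if $f\le K^cg$ for an absolute constant $c$ that does not depend on $\delta$. Only boundedly many such constants occur, and we take $\delta$ small compared with all of them.

We work in the ring $\F\times\F$, with coordinate projections $\pi$ and $\pi'$. Its units are the elements with both coordinates nonzero. Put
\[\lambda_3=(1,1),\qquad\lambda_4=(\theta,\theta),\qquad\lambda_5=(\alpha,\alpha').\]
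For $y=(u,v)$ and $y'=(u',v')$, let $a=(u,u')$ and $b=(v,v')$. The condition in the lemma becomes
\begin{equation}\label{eq:edge}
a\in C_1,\qquad b\in C_2,\qquad a+\lambda_ib\in C_i\ \ (i=3,4,5),\qquad ab\in C_6.
\end{equation}
Note that $|C_i|\le Kq$ for every $i$.

\paragraph{Step 1: sets that do not grow.}
Call $u\in\F$ exceptional if the elements of $C_1\cup C_2$ with first coordinate $u$ number more than $16K^2$ or include a non-unit. There are at most $q/(8K)+2K+1\le q/(4K)$ exceptional values. Let $V$ consist of the elements of $C_1\cup C_2$ whose first coordinate is not exceptional. Then $V$ consists of units, $|V|\le2Kq$, and the fibers of both projections on $V$ have size $\lesssim1$. Moreover, at least $q^2/(2K)$ pairs $(a,b)\in V\times V$ satisfy \eqref{eq:edge}.

Apply Lemma~\ref{lem:paths} to the bipartite graph formed by these pairs. We get $A,B\subseteq V$ with $|A|,|B|\gtrsim q$, such that every $a\in A$ and $b\in B$ are joined by $\gtrsim q^2$ walks $a,b_1,a_1,b$. Each walk gives the identities
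\[a+\lambda_ib=(a+\lambda_ib_1)+(a_1+\lambda_ib_1)+(a_1+\lambda_ib),\qquad ab=(ab_1)(a_1b_1)^{-1}(a_1b).\]
The three bracketed terms lie in $C_i$ in the first identity and in $C_6$ in the second. For fixed $(a,b)$ they determine the walk, since $\lambda_i,a,b$ are units. So each value of a left side accounts for $\gtrsim q^2$ of the $\lesssim q^3$ possible triples. Therefore
\begin{equation}\label{eq:small}
|A+\lambda_iB|\lesssim q\quad(i=3,4,5),\qquad|AB|\lesssim q.
\end{equation}

\paragraph{Step 2: measuring dilates.}
For $\xi\in\F\times\F$, let $\mu(\xi)=|B+\xi B|/|B|$. It has four properties.
\begin{itemize}
\item[(a)] $\mu(\lambda_i)\lesssim1$ for $i=3,4,5$. This follows from \eqref{eq:small} and Lemma~\ref{lem:pr} with $P=A$.
\item[(b)] $\mu(\xi+\eta)\le\mu(\lambda_3)\mu(\xi)\mu(\eta)$. This is Lemma~\ref{lem:pr} for $B+\xi B+\eta B$, with $P=B$.
\item[(c)] If $\xi$ is a unit, then $\mu(\xi^{-1})=\mu(\xi)$ and $\mu(\xi\eta)\le\mu(\xi)\mu(\eta)$. The inequality is Lemma~\ref{lem:pr} for $B+\xi\eta B$, with $P=\xi B$.
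\item[(d)] If $\xi$ is neither zero nor a unit, then $\mu(\xi)\gtrsim q$. Indeed, say $\xi=(0,w)$ with $w\ne0$. Then $B+\xi B$ has at least $|\pi'(B)|$ elements above each point of $\pi(B)$, so it has size $\gtrsim q^2$. The case $\xi=(w,0)$ is symmetric.
\end{itemize}
By (d), an element with $\mu\lesssim1$ is zero or a unit. Thus a sum, product or quotient (with nonzero denominator) of two elements with $\mu\lesssim1$ again has $\mu\lesssim1$, with a larger implied constant.

\paragraph{Step 3: every first coordinate occurs.}
By Cauchy--Schwarz and \eqref{eq:small},
\[\sum_{a_0,a\in A}|aB\cap a_0B|\ge\frac{|A|^2|B|^2}{|AB|}\gtrsim q^3.\]
Since $|A|,|B|\lesssim q$, there is an $a_0$ for which $\gtrsim q$ elements $a\in A$ satisfy $|aB\cap a_0B|\gtrsim q$. For such an $a$, let $\xi=a/a_0$ and $P=B\cap\xi B$. Lemma~\ref{lem:pr} gives
\[|P|\,|B+\xi B|\le|P+B|\,|P+\xi B|\le|B+B|^2\lesssim q^2,\]
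so $\mu(\xi)\lesssim1$. These elements $\xi$ have $\gtrsim q$ different first coordinates. Choose a set $\Xi$ of more than $\sqrt q$ of them on which $\pi$ is injective.

Let $w\in\F$ be arbitrary. The map $(\xi,\eta)\mapsto\pi(\xi)+w\pi(\eta)$ from $\Xi^2$ to $\F$ has a collision, which gives $\pi(\xi_1+\xi_2)=w\,\pi(\eta_1+\eta_2)$. Here $\eta_1\ne\eta_2$, since otherwise $\xi_1=\xi_2$ as well. By Step 2, the element $(\xi_1+\xi_2)/(\eta_1+\eta_2)$ exists and has $\mu\lesssim1$. Its first coordinate is $w$.

\paragraph{Step 4: an exact subring.}
By (a) and Step 3, there is an absolute constant $c$ such that
\[\Lambda=\{\xi:\mu(\xi)\le K^c\}\]
contains $\lambda_3,\lambda_4,\lambda_5$ and satisfies $\pi(\Lambda)=\F$. Let $\zeta$ be an element of $\Lambda$, or a sum or product of two elements of $\Lambda$. Take any $\xi\in\Lambda$ with $\pi(\xi)=\pi(\zeta)$. By Step 2 we have $\mu(\zeta+\xi)\lesssim1$. But $\zeta+\xi$ has first coordinate zero, so (d) forces $\zeta=\xi$.

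This shows that $\pi$ is injective on $\Lambda$, and that $\Lambda$ is closed under addition and multiplication. Since $\Lambda$ contains $(1,1)$ and $(\theta,\theta)$, and $\F=\F_2[\theta]$, it contains $(\alpha,\alpha)$. It also contains $(\alpha,\alpha')$, which contradicts injectivity.
\end{proof}

We fix this $\delta$ from now on and set $\beta=\delta/4\le1/16$.

\begin{theorem}\label{thm:cond}
Let $m$ be large and let $\alpha\ne\alpha'$ be nonzero. Let $Y,Y'$ be arbitrarily correlated random variables on $\F^2$, where $Y$ has entropy rate at least $1-\beta$. Put $R_i=h_i(Y,\alpha)$ and $R_i'=h_i(Y',\alpha')$. Then $\hinf(R_i)\ge\delta m$ for all $i$. Moreover, there is an index $I\in\{0,\dots,6\}$, determined by $(Y,Y')$, such that:
\begin{itemize}
\item $\Pr[I=0]\le2^{-\delta m/2}$;
\item for $i\in[6]$, conditioned on any event $E\subseteq\{I=i\}$ of positive probability,
\[\thinf(R_i\mid R_i')\ge\delta m-\log(1/\Pr[E]).\]
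\end{itemize}
\end{theorem}

\begin{proof}
Each value of $Y$ has probability at most $q^{-2+\delta/2}$. Each value of a row has at most $2q$ preimages, which gives the first claim. Let
\[C_i=\{(r,r'):\Pr[R_i=r\mid R_i'=r']>1/K\}.\]
Let $I$ be the least $i$ with $(R_i,R_i')\notin C_i$, or $0$ if there is none. Lemma~\ref{lem:rigid} gives $\Pr[I=0]\le q^{-\delta/2}$. If $E\subseteq\{I=i\}$, then $\Pr[R_i=r,\,R_i'=r',\,E]\le\Pr[R_i'=r']/K$ for all $r,r'$. Now maximize over $r$, sum over $r'$, and divide by $\Pr[E]$.
\end{proof}

\section{Affine Correlation Breaker with Advice}\label{sec:cb}
The seed of our correlation breaker has a short part $s$ and a long part $y$, which may be correlated.

\begin{algorithm}[H]
\caption{$\CB(x,s,y,\alpha)$}\label{alg:cb}
\smallskip
\textbf{Input:} $x\in\zo^n$, $s\in\zo^d$, $y\in\zo^{2m}$, and advice $\alpha\in\zo^\ell$.\\
\textbf{Output:} a string of $\ell$ bits.\\
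\textbf{Sub-Routines and Parameters:} Given $t$ and $\ell$, let $d=4^{12t+1}\ell$ and $m=\lceil4(t+1)d/\delta\rceil$. View $\alpha$ as a nonzero element of $\F_{2^m}$ by appending $10\cdots0$.
\begin{enumerate}
\item Let $s_0=s$ and $w_0=\Hash(x,s_0)$.
\item For $r=1,\dots,6t$, take $i\in[6]$ with $i\equiv r\pmod 6$, and compute
\[s_r=\Hash(h_i(y,\alpha),w_{r-1}),\qquad w_r=\Hash(x,s_r).\]
\item Output $w_{6t}$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:cb}
For every $t\ge1$ there is a constant $C$ such that the following holds when $\ell\ge C\log n$. For $0\le j\le t$, let $Z^j=\CB(A^j+B^j,S^j,Y^j,\alpha^j)$, where
\begin{itemize}
\item $\cA=(A^j)_j$ is independent of $\cB=(B^j,S^j,Y^j)_j$;
\item $\hinf(A^0)\ge m$, and each of $S^0$ and $Y^0$ has entropy rate at least $1-\beta$;
\item the $\alpha^j$ are fixed strings, and $\alpha^j\ne\alpha^0$ for all $j\ge1$.
\end{itemize}
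Then $\Delta(Z^0\mid\cB,Z^1,\dots,Z^t)\le2^{-\ell/4}$.
\end{theorem}

For constant $t$, the seed length and entropy requirement are $O(\ell)$, while $\beta$ does not depend on $t$. Fewer than $t$ tamperings are handled by adding dummy ones.

The analysis repeats one step, a form of the independence-merging lemma of \cite{CL16b,CGL21}. It says that the output is independent of a tampered output if either the seed or the source was independent of its tampered version.

\begin{lemma}\label{lem:merge}
Let $\cP,\cQ$ be independent given $T$. Let $X^0,\dots,X^t$ be functions of $(\cP,T)$ with at most $n$ bits, and let $S^0,\dots,S^t$ be functions of $(\cQ,T)$ with $4e$ bits. Put $W^j=\Hash(X^j,S^j)$. If $J,J'\subseteq[t]$ and $\thinf(X^0\mid T,X^{J'})\ge(t+2)e$, then
\[\Delta(W^0\mid\cQ,T,W^{J\cup J'})\le\Delta(S^0\mid T,S^J)+\sqrt{n2^{-e}}.\]
\end{lemma}

\begin{proof}
Let $T^*=(T,S^J,X^{J'},W^J)$. Here $S^J$ is a function of $(\cQ,T)$, and $(X^{J'},W^J)$ is a function of $(\cP,T,S^J)$. Hence $\cP,\cQ$ are independent given $T^*$, and $\Delta(S^0\mid T^*)=\Delta(S^0\mid T,S^J)$.

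Given $(T,X^{J'})$, revealing $S^J$ costs $X^0$ no entropy, and then revealing $W^J$ costs at most $te$. So $\thinf(X^0\mid T^*)\ge2e$, and Lemma~\ref{lem:hash} bounds $\Delta(W^0\mid S^0,T^*)$ by the claimed quantity. Given $(S^0,T^*)$, the string $W^0$ is independent of $\cQ$, so we may also condition on $\cQ$. Finally, $W^{J\cup J'}$ is a function of $(\cQ,T^*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cb}]
Let $R_i^j=h_i(Y^j,\alpha^j)$. For each $j\in[t]$, apply Theorem~\ref{thm:cond} to $(Y^0,Y^j)$ to get an index $I_j$. These indices are functions of $\cB$. Except with probability $t2^{-\delta m/2}+6^t2^{-\ell}$, the tuple $(I_1,\dots,I_t)$ takes a value $(i_1,\dots,i_t)\in[6]^t$ that has probability at least $2^{-\ell}$. Condition on one such value.

Now $\cA$ and $\cB$ are still independent, and $\hinf(S^0)\ge d-d/16-\ell$. Also, for all $i\in[6]$ and $j\in[t]$,
\begin{equation}\label{eq:ent}
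\hinf(A^0),\quad\hinf(R_i^0),\quad\thinf(R^0_{i_j}\mid R^j_{i_j})\ \ \ge\ \delta m-\ell\ \ge\ 3(t+1)d.
\end{equation}

Let $S_r^j,W_r^j$ be the strings computed in execution $j$, and put $V_r^j=\Hash(B^j,S_r^j)$. By linearity,
\[W_r^j=\Hash(A^j,S_r^j)+V_r^j.\]
Let $T_r$ consist of all $S_p^j,V_p^j,W_p^j$ with $p<r$ and $0\le j\le t$. Let $T_r^+$ consist of $T_r$ together with all $S_r^j,V_r^j$. Then $S_r^j$ and $V_r^j$ are functions of $(\cB,T_r)$, and $W_r^j$ is a function of $(\cA,T_r^+)$. By induction, $\cA$ and $\cB$ are independent given $T_r$, and also given $T_r^+$.

The lengths decrease geometrically, so each transcript has at most $2(t+1)d$ bits. Given a transcript, each entropy in \eqref{eq:ent} is therefore at least $(t+1)d$. Every hash output has between $\ell$ and $d/4$ bits. Hence these entropies suffice for Lemma~\ref{lem:merge}, and each use of that lemma adds error at most $\eta=\sqrt{(n+m)2^{-\ell}}$.

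We deal with tampering $j$ in round $6(j-1)+i_j$, which uses row $i_j$. Accordingly, let
\[J_r=\{j\in[t]:6(j-1)+i_j\le r\},\qquad\eps_r=\Delta(W_r^0\mid\cB,T_r,W_r^{J_r}).\]
We claim that $\eps_r\le(2r+1)\eta$. For $r=0$, both $J_0$ and $T_0$ are empty and $V_0^0$ is a function of $\cB$. The second part of Lemma~\ref{lem:hash} gives $\eps_0\le2^{d/16+\ell}\sqrt{n2^{-d/4}}\le\eta$.

Now let $r\ge1$. Since $T_{r-1}^+$ is a function of $(\cB,T_{r-1})$, we have $\Delta(W^0_{r-1}\mid T_{r-1}^+,W_{r-1}^{J_{r-1}})\le\eps_{r-1}$. Apply Lemma~\ref{lem:merge} with $(\cP,\cQ,T)=(\cB,\cA,T^+_{r-1})$, the rows used in round $r$ as sources, and the $W_{r-1}^j$ as seeds. Take $J=J_{r-1}$ and $J'=J_r\setminus J_{r-1}$. The set $J'$ is either empty or a single $j$ whose row $i_j$ is in use, so \eqref{eq:ent} supplies the hypothesis. As $T_r$ is a function of $(\cA,T_{r-1}^+)$, we obtain
\[\Delta(S_r^0\mid T_r,S_r^{J_r})\le\eps_{r-1}+\eta.\]
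Apply the lemma again with $(\cP,\cQ,T)=(\cA,\cB,T_r)$, sources $A^j$, seeds $S_r^j$, $J=J_r$ and $J'=\emptyset$. The shifts $V_r^j$ are determined by $(\cB,T_r)$, so adding them does not change the distance. This gives $\eps_r\le\eps_{r-1}+2\eta$ and proves the claim.

Since $J_{6t}=[t]$, the total error is at most $(12t+1)\eta+t2^{-\delta m/2}+6^t2^{-\ell}$. As $m=O(\ell)$, this is at most $2^{-\ell/4}$ when $C$ is large enough.
\end{proof}

\section{Sumset Extractor}\label{sec:sum}
We first restate Theorem~\ref{thm:guv} in a convenient form. Given a source $B$ and a map $L$ with $d$ output bits, call $b$ \emph{heavy for $L$} if $\Pr[L(B)=L(b)]>2^{-(1-\beta/2)d}$.

\begin{lemma}\label{lem:light}
There is a constant $c_0$ such that the following holds when $\sigma\ge c_0\log n$ and $c_0\sigma\le d\le n$. There are explicit linear maps $L_z:\zo^n\to\zo^d$, for $z\in\zo^\sigma$, such that for every $(n,d)$ source $B$,
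\[\Pr_{b\sim B,\ z\sim\zo^\sigma}[\,b\text{ is heavy for }L_z\,]\le2^{-\sigma/c_0}.\]
\end{lemma}

\begin{proof}
Use Theorem~\ref{thm:guv} with $\eta=\beta/4$, $k=\lceil(1-\beta/2)d\rceil+1$ and $\eps=2^{-\sigma/c_0-1}$. For large $c_0$, the seed has at most $\sigma$ bits and the output has at most $(1-\beta/4)d+3+\sigma\le d$ bits. Ignore any extra seed bits, and pad the output with zeros. If $b$ is heavy for $L_z$, then the pair $(z,L_z(b))$ has probability more than $2\cdot2^{-\sigma-k}$. A distribution of min-entropy $\sigma+k$ gives these pairs at most half of that mass. Their total mass is therefore at most $2\eps$.
\end{proof}

\subsection{The Extractor Construction}
\begin{algorithm}[H]
\caption{$\SumExt(x)$}
\smallskip
\textbf{Input:} $x\in\zo^n$.\qquad\textbf{Output:} one bit.\\
\textbf{Sub-Routines and Parameters:}
\begin{itemize}
\item Take $z_1,\dots,z_D$ from Theorem~\ref{thm:sw} with $\rho=1/(4c_0)$. Choose $\nu=\Theta(\log n)$ so that $\sigma\ge c_0\log n$. Let $N=2^\nu$, and identify $[N]$ with $\zo^\nu$.
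\item Take $t=t(\eps)$ from Lemma~\ref{lem:mom}, and set up $\CB$ for $tD$ tamperings. Choose $\ell=O(\log n)$ large enough for Theorem~\ref{thm:cb}, with $\ell\ge c_0\sigma$, $2^\ell\ge ND$ and $\tau:=2^{-\beta\ell/2}\le N^{-3t}$.
\item Take maps $L_z$ and $L_z'$ from Lemma~\ref{lem:light}, with output lengths $d$ and $2m$.
\end{itemize}
\begin{enumerate}
\item For each $(i,g)\in[N]\times[D]$, let $z=z_g(i)$, and let $f_{i,g}(x)$ be the first bit of
\[\CB\big(x,\,L_z(x),\,L_z'(x),\,(i,g)\big).\]
\item Let $\chi_i(x)=\prod_{g\in[D]}(-1)^{f_{i,g}(x)}$. Output $1$ if $\sum_i\chi_i(x)>0$, and $0$ otherwise.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $N=n^{O(1)}$, the algorithm runs in polynomial time. We may assume $n$ is large, because increasing $c$ makes the theorem vacuous for small $n$. Let $A,B$ be independent $(n,k)$ sources, where
\[k=tD(d+2m)+\ell+m=O(\log n).\]
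Say that $b$ is \emph{light at $z$} if it is heavy for neither $L_z$ nor $L_z'$. Call $i\in[N]$ \emph{good for $b$} if $b$ is light at $z_g(i)$ for some $g$.

\begin{claim}\label{cl:good}
With probability $1-o(1)$ over $b\sim B$, all but $N^{1/3}$ indices are good for $b$.
\end{claim}

Let $\mathcal Z_b$ be the set of seeds at which $b$ is not light. By Lemma~\ref{lem:light}, its expected density is at most $2\cdot2^{-4\rho\sigma}$. So with probability $1-o(1)$ its density is at most $2^{-2\rho\sigma}$. Suppose that for such a $b$, at least $N^{1/3}$ indices are not good. The uniform distribution on them is a $(\nu,\nu/3)$ source, and $z_1,\dots,z_D$ always map it into $\mathcal Z_b$. By Theorem~\ref{thm:sw}, however, this happens with probability at most $2^{-\rho\sigma}+2^{-\Omega(\nu)}<1$. This proves the claim.

For $J\subseteq[N]$, let $\mathrm{bias}_J(b)=\big|\E_A\prod_{i\in J}\chi_i(A+b)\big|$.

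\begin{claim}\label{cl:bias}
With probability $1-o(1)$ over $b\sim B$, we have $\mathrm{bias}_J(b)\le N^{-t}$ for every set $J$ of size at most $t$ that contains an index good for $b$.
\end{claim}

Fix $J$ with $|J|\le t$, and fix $(i,g)\in J\times[D]$. Let $E$ be the event that $B$ is light at $z=z_g(i)$. We show that
\begin{equation}\label{eq:bias}
\E\big[\mathbf 1_E\cdot\mathrm{bias}_J(B)\big]\le3\tau.
\end{equation}
This is clear if $\Pr[E]\le\tau$. Otherwise, condition on $E$. This costs at most $\log(1/\tau)=\beta\ell/2$ bits, so $L_z(B)$ and $L_z'(B)$ now have entropy rate at least $1-\beta$.

Next, fix the values on $A$ of all the maps $L,L'$ used by the pairs in $J\times[D]$. These values take at most $tD(d+2m)$ bits. So except with probability $2^{-\ell}$, the source $A$ retains min-entropy $m$, and it is still independent of $B$. By linearity, the seeds of all these calls to $\CB$ are now functions of $B$. The seeds of the call $(i,g)$ are fixed shifts of $L_z(B)$ and $L_z'(B)$. The calls have distinct advice.

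Theorem~\ref{thm:cb} therefore shows that $f_{i,g}(A+B)$ is $2^{-\ell/4}$-close to uniform given $B$ and all the other bits indexed by $J\times[D]$. Hence the absolute bias of the parity of all these bits, averaged over $B$, is at most $2\cdot2^{-\ell/4}$. Averaging over the fixed values bounds the left side of \eqref{eq:bias} by $2\cdot2^{-\ell/4}+2^{-\ell}\le3\tau$.

There are at most $tDN^t$ choices of $(J,i,g)$. By Markov's inequality and a union bound, the claim fails with probability at most $3\tau\,tDN^{2t}=o(1)$.

\medskip
Now fix a $b$ that satisfies both claims. Let $G$ be its set of good indices, and let
\[M=|G|^{-1/2}\sum_{i\in G}\chi_i(A+b).\]
For $p\le t$, expand $M^p$ and use $\chi_i^2=1$. By Claim~\ref{cl:bias}, $\E M^p$ is within $N^{p/2}N^{-t}=o(1)$ of the $p$-th moment of a normalized sum of $|G|$ independent uniform signs. That moment tends to the Gaussian one. By Lemma~\ref{lem:mom}, each of the events $M>\eps$ and $M<-\eps$ has probability at least $1/2-\eps$.

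The other indices contribute at most $N^{1/3}<\eps\sqrt{|G|}$ to $\sum_i\chi_i$ in absolute value, so they cannot change its sign on these events. Thus $\SumExt(A+B)$ has error at most $\eps+o(1)$. Running the construction with $\eps/2$ proves the theorem.
\end{proof}

\section{Applications}\label{sec:app}
\subsection{Extractors and Ramsey Graphs}
\begin{proof}[Proof of Corollary~\ref{cor:main}]
The reductions are known \cite{CL16a,CL22}. An interleaving of $X$ and $Y$ is the sum of the same interleavings of $(X,0^n)$ and $(0^n,Y)$. An affine source is the sum of itself and an independent uniform element of its direction space.

A space-$s$ source is the output of a random walk on a branching program of width $2^s$ that emits one bit per step. Chattopadhyay and Liao \cite{CL22} show that if it has min-entropy at least $2k+2s+2\log(n/\eps)$, then it is $3\eps$-close to a convex combination of concatenations of two independent sources of min-entropy $k$. Each such concatenation is a sumset source.

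For the graph, label the vertices by strings of $n=\lceil\log N\rceil$ bits. Join $x<y$ when the two source extractor with error $1/4$ outputs $1$ on $(x,y)$. The extractor would be constant on the lower and upper halves of a clique or independent set of size $2\lceil n^c\rceil$, which is impossible.
\end{proof}

\subsection{Non-Malleable Extractors}
Following \cite{CGL16}, we derive the advice from the input itself. The two-block case analysis in the affine case is adapted from \cite{Li23}.

\begin{proof}[Proof of Theorem~\ref{thm:nm}]
Set up $\CB$ with $t=1$, and choose $\ell=\Theta(n)$ so that $m\le n/10$. Let $e=\lfloor\beta\ell/10\rfloor$, and choose $\gamma>0$ with $\gamma n\le e/4$. Write $x_{(1)},x_{(2)}\in\F_{2^e}$ for the first two $e$-bit blocks of $x$. Write $\mathsf{seed}(x)$ for the pair consisting of its prefixes of lengths $d$ and $2m$. If $\hinf(X)\ge n-10e$, then both parts of $\mathsf{seed}(X)$ have entropy rate at least $1-\beta$. Advice strings are padded to $\ell$ bits, and $\alpha'$ denotes the advice computed from the tampered input.

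\paragraph{Two sources.} Define
\[\alpha=\big(x_{(1)},\,y_{(1)},\,P_x(y_{(1)}),\,P_y(x_{(1)})\big),\qquad\nmExt(x,y)=\CB(x,\mathsf{seed}(y),\alpha).\]
Suppose $f$ has no fixed points. If $\alpha=\alpha'$, then $Y_{(1)}$ is a root of the nonzero polynomial $P_{X+f(X)}$. This has probability at most $n2^{\gamma n-e}=2^{-\Omega(n)}$. The case where $g$ has no fixed points is symmetric.

Reveal $(\alpha,\alpha')$, first the four blocks and then the four evaluations. Each item is a function of one source and the earlier items, so $X$ and $Y$ stay independent. We reveal $8e$ bits in total. Except with probability $2^{1-e}$, both sources retain min-entropy $n-10e$. Now apply Theorem~\ref{thm:cb} with $(A^0,A^1)=(X,f(X))$ and $B^0=B^1=0$.

\paragraph{Affine sources.} Define
\[\alpha=\big(x_{(1)},\,x_{(2)},\,P_x(x_{(1)}),\,P_x(x_{(2)})\big),\qquad\anm(x)=\CB(x,\mathsf{seed}(x),\alpha).\]
Let $G(x)=x+f(x)$, which is never zero. If $\alpha=\alpha'$, then both blocks are roots of $P_{G(x)}$. We first bound the probability of this for uniform $x$. Fix all bits outside the two blocks, so that $G(x)=G_1x_{(1)}+G_2x_{(2)}+g_0$ with $G_1,G_2$ linear.
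\begin{description}
\item[Case 1.] $G_1$ has rank at most $e/2$. Given $x_{(2)}$ and $G_1x_{(1)}$, the polynomial is fixed and $x_{(1)}$ has entropy at least $e/2$. So $x_{(1)}$ is a root with probability at most $n2^{-e/2}$.
\item[Case 2.] $G_1$ has rank more than $e/2$. For fixed $x_{(2)}$, the condition $P_{G(x)}(x_{(2)})=0$ is an affine system in $x_{(1)}$. It has no more solutions than the homogeneous system $P_{G_1x_{(1)}}(x_{(2)})=0$. Over both blocks, the latter holds with probability at most $2^{-e/2}+n2^{-e}$.
\end{description}
Passing from uniform $x$ to $X$ multiplies probabilities by at most $2^{\gamma n}$. Hence $\Pr[\alpha=\alpha']=2^{-\Omega(n)}$.

Reveal $(\alpha,\alpha')$, blocks first. Each item is affine in $X$ given the earlier ones, so $X$ stays affine, with dimension at least $n-10e$. Write $X=A+B$ with $A,B$ independent, as follows. The source $A$ is uniform on the subspace of directions of $X$ along which $\mathsf{seed}(x)$ and $\mathsf{seed}(f(x))$ are constant. The source $B$ is uniform on a complementary affine subspace.

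Both seeds are functions of $B$, and $\hinf(A)\ge n-10e-4m\ge m$. Also $f(X)=f_0(A)+f(B)$, where $f_0$ is the linear part of $f$. So Theorem~\ref{thm:cb} applies again.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:conc}
The step that brings the entropy down to $O(\log n)$ is Lemma~\ref{lem:rigid}, and the rest of the proof consists of hashing and sampling. We have not optimized constants. In particular, using a single hash function makes the constants in Theorem~\ref{thm:cb} exponential in $t$, whereas the dependence in \cite{Li23} is polynomial. This does not affect the theorems above, in which $t$ is constant.

It would be interesting to find the best exponent $\delta$ in Lemma~\ref{lem:rigid}. It would also be interesting to remove the use of Theorem~\ref{thm:sw}, which would leave a proof that relies on no sum-product theorem at all.

\end{document}
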